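\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\px}{\partial_x}
\newcommand{\py}{\partial_y}
\newcommand{\hA}{\hat A}
\newcommand{\hB}{\hat B}

\title[Conformally cylindrical Ricci solitons]{Conformally cylindrical Ricci solitons:\\ a short proof and a missing family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained classification of the cohomogeneity two Ricci solitons with conformally cylindrical base studied by Firester and Tsiamis.
In terms of a single function built from the two surface factors, the soliton equation factorizes, and one differentiation separates the cases.
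The argument also shows that the original list is incomplete: its family of singular steady solitons needs one more parameter.
We prove the corrected theorem under the original hypotheses and give an explicit soliton showing that the correction is necessary.
\end{abstract}

\maketitle

\section{Introduction}

A Ricci soliton is a metric satisfying $\Ric+\frac12\cL_Vg=\lambda g$ for some vector field $V$ and constant $\lambda$.
Such metrics evolve self-similarly under the Ricci flow, and explicit ones are usually found by using symmetry to reduce the equation to ODEs.
Examples range from Bryant's rotationally symmetric soliton \cite{Bryant} to the toric K\"ahler solitons of Apostolov and Cifarelli \cite{AC}.
Solitons that are only conformal to a K\"ahler metric were investigated by Maschler \cite{Maschler}.

Firester and Tsiamis \cite{FT} studied four-dimensional toric solitons conformal to a product of surfaces,
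\begin{equation}\label{eq:metric}
g=\frac{h_1+h_2}{q(x,y)^2},\qquad h_1=\frac{dx^2}{A(x)}+A(x)\,ds^2,\qquad h_2=\frac{dy^2}{B(y)}+B(y)\,dt^2 .
\end{equation}
Here $g$ and $V$ are defined on $\Omega\times\mathbb{T}^2$, the base $\Omega\subset\bR^2$ is open and connected, and $q,A,B$ are smooth and positive.
They call $g$ \emph{conformally cylindrical} if $q$ is homogeneous of degree one, that is, $xq_x+yq_y=q$.
They motivate \eqref{eq:metric} by conditions on the Weyl tensor, but this definition presupposes the form \eqref{eq:metric}, and we use nothing else.
In particular, $g$ need not be complete and $V$ need not be a gradient.

Their main result \cite[Theorem 1.1]{FT} sorts the conformally cylindrical solitons into four families.
That statement is false as it stands, because the fourth family is too small.
We prove the following version, in which the hypotheses and the first three families are unchanged.
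Constant $q$ is allowed because their list includes products.

\begin{theorem}\label{thm:main}
Let $g$ be a Ricci soliton of the form \eqref{eq:metric}, with $q$ constant or homogeneous of degree one.
After rescaling, reflecting or interchanging the coordinates, one of the following holds.
\begin{enumerate}[(i)]
\item $g$ is Einstein. It is a Schwarzschild metric, with $q=x$, $A=a_0-b_2x^2+a_3x^3$, $B=b_0+b_1y+b_2y^2$, or a Pleba\'nski--Demia\'nski metric, with $q=x-y$, $A=a_0-P(x)$, $B=b_0+P(y)$ for a polynomial $P$ of degree at most three.
\item $q$ is constant, and $g$ is locally a product of two soliton (possibly Einstein) surfaces with the same $\lambda$.
\item $A=a_0-cx^2$ and $B=b_0+cy^2$, so $g$ is locally conformal to $\mathbb{S}^2\times\mathbb{H}^2$ or $\bR^4$.
Where $y\ne0$, we have locally $q=yf(z)$ with $z=x/y$ and
\begin{equation}\label{eq:ode}\tag{$\star$}
\begin{split}
0={}&-3G^2+\lambda(Nff''-G)+(4a_0-b_0z^2)b_0f^3f''\\
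&+N^2ff''\big((f')^2-ff''\big)+b_0zHf^2f''+NHf^2f''',
\end{split}
\end{equation}
where $N=a_0+b_0z^2$, $G=a_0(f')^2+b_0(f-zf')^2$ and $H=Nf'-b_0zf$.
\item $\lambda=0$, $\Omega\subset\{x,y>0\}$, and there are constants $c,e_1,e_2,\gamma_1,\gamma_2$ such that
\begin{equation}\label{eq:family}\tag{S}
\begin{gathered}
q=e_1x^{\alpha}y^{1-\alpha}+e_2x^{\beta}y^{1-\beta},\\
A=cx^2+\gamma_1e_1x^{2+n}+\gamma_2e_2x^{2-n},\qquad
B=-cy^2+\gamma_1e_2y^{2+n}+\gamma_2e_1y^{2-n},
\end{gathered}
\end{equation}
where $\alpha,\beta\in\bR\setminus\{0,1\}$ satisfy $(2\alpha-1)(2\beta-1)=-1$, and $n=\alpha-\beta$.
\end{enumerate}
\end{theorem}

Equation \eqref{eq:ode} is the equation $(\star_{a_0,b_0,\lambda})$ of \cite{FT}.
The fourth family of \cite{FT}, labelled (S7) there, is the case $(e_1,e_2)=(1,0)$ of \eqref{eq:family}; it degenerates to a Schwarzschild metric as $\alpha\to0$ or $1$.
Our second result shows that the additional parameter cannot be removed.

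\begin{theorem}\label{thm:second}
Every metric \eqref{eq:family} is a steady gradient soliton with potential $(1-\alpha-\beta)\log(x/y)$ and negative scalar curvature.
If $e_1e_2\neq0$ and $A''+B''\not\equiv0$, then it is nowhere locally homothetic to a metric in (i)--(iii), or to a metric \eqref{eq:family} with $e_1e_2=0$.
\end{theorem}

A concrete soliton missing from the list in \cite{FT} is therefore
\begin{equation}\label{eq:example}
q=\frac{x^2}{y}+x^{1/3}y^{2/3},\qquad A=x^{11/3},\qquad B=y^{11/3},\qquad V=-\tfrac43\nabla\log\frac xy\qquad(x,y>0).
\end{equation}
Complete steady gradient solitons have non-negative scalar curvature \cite{Chen,ZHZhang}, so all the metrics \eqref{eq:family} are singular in the sense that none extends to one.

The functions \eqref{eq:family} are not new.
They arise as candidates in the proof of \cite[Proposition 4.6]{FT}, whose last step wrongly discards them.
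After a conformal change and a change of signature, they are also the static solutions with vanishing scalar potential of the Einstein--scalar equations found by Anabal\'on \cite[(13) and (21)--(23), with $C_0=C_4=0$]{Anabalon}.

We know of no proof of the classification other than the argument in \cite{FT}.
S.~Zhang \cite{SZhang} quotes the result in order to treat tori with non-orthogonal circles.
The closest later work is that of Tran \cite[Theorem C]{Tran}, who analyzes homogeneous conformal factors over arbitrary toric K\"ahler metrics, for gradient solitons with $\lambda\neq0$.

The argument in \cite{FT} passes through three fourth-order compatibility equations, a fourth-order ODE for $A$ and $B$ with its resonant cases, and separate treatments of $q=x^\alpha y^{1-\alpha}$ and $q=\sqrt{xy}$.
We replace these steps by two devices: a factorization of the equations in terms of $U=A/x^2+B/y^2$, and a comparison of two consecutive terms in the expansions of $A$ and $B$ at infinity.
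Apart from standard curvature formulas, the proof of Theorem~\ref{thm:main} uses only textbook ODE theory.

Several ingredients come from \cite{FT} and are rederived below.
Lemma~\ref{lem:reduction} is their Corollary 2.4 in other variables; the averaging in its proof also appears in \cite{SZhang}.
The function $F$ and its Riccati equation occur in their Proposition 4.6, and Proposition~\ref{prop:C} is essentially the assertion of their Lemma 4.1.
The choice of $U$ is suggested by their observation \cite[Proposition 4.3]{FT} that adding $(cx^2,-cy^2)$ to $(A,B)$ preserves the equations.
All references to \cite{FT} are to its arXiv version.

\section{Reduction of the soliton equation}\label{sec:reduction}

The substitution $(x,s,A)\mapsto(\mu x,s/\mu,\mu^2A)$, for $\mu\neq0$, leaves $h_1$ unchanged.
Together with its analogue for $h_2$, it gives the rescalings and reflections allowed in Theorem~\ref{thm:main}.

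\subsection{The reduced system}
We set
\begin{gather*}
\Theta:=q\big((Aq_x)_x+(Bq_y)_y\big)-3(Aq_x^2+Bq_y^2),\\
\rho_1:=-\tfrac12q^2A''+qq_xA'+\Theta,\qquad \rho_2:=-\tfrac12q^2B''+qq_yB'+\Theta .
\end{gather*}

\begin{lemma}\label{lem:reduction}
The metric \eqref{eq:metric} is a soliton with constant $\lambda$ if and only if there are functions $u,v$ on $\Omega$ with
\begin{gather}
u_x=-2qq_{xx},\qquad v_y=-2qq_{yy},\qquad u_y+v_x=-4qq_{xy},\label{eq:uv}\\
\rho_1+\tfrac12uA'=\lambda+\Gamma=\rho_2+\tfrac12vB',\qquad\text{where }\ \Gamma:=\frac{uAq_x+vBq_y}{q}.\label{eq:diag}
\end{gather}
A soliton field is then $V=uA\,\px+vB\,\py$.
\end{lemma}

\begin{proof}
The torus and the reflection $(s,t)\mapsto(-s,-t)$ generate a compact group of isometries.
Averaging over it preserves the soliton equation and puts $V$ in the stated form.
For $h=h_1+h_2$, we have $\Ric_h=-\frac12A''h_1-\frac12B''h_2$, $\nabla_h^2x=\frac12A'h_1$ and $\nabla_h^2y=\frac12B'h_2$.
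The conformal change formula \cite[1.159]{Besse} reads
$\Ric_g=\Ric_h+2q^{-1}\nabla_h^2q+q^{-2}(q\Delta_hq-3|dq|_h^2)h$.
Since $V$ is $h$-dual to $u\,dx+v\,dy$, we obtain
\begin{align}
q^2\Ric_g&=\rho_1h_1+\rho_2h_2+2q\,(q_{xx}\,dx^2+2q_{xy}\,dx\,dy+q_{yy}\,dy^2),\label{eq:ricci}\\
\tfrac12q^2\cL_Vg&=(\tfrac12uA'-\Gamma)h_1+(\tfrac12vB'-\Gamma)h_2+du\,dx+dv\,dy.\notag
\end{align}
The soliton equation says that the sum of these tensors is $\lambda h$.
Its $ds^2$ and $dt^2$ components give \eqref{eq:diag}, and what remains is \eqref{eq:uv}.
\end{proof}

\subsection{Proof outline}
Section~\ref{sec:affine} treats constant and linear $q$, which give cases (ii) and (i).
For the other homogeneous $q$, Section~\ref{sec:homogeneous} integrates \eqref{eq:uv} in terms of a function $k(x/y)$ and two constants $C_1,C_2$.
When these constants vanish, the factorized form of \eqref{eq:diag} forces either $A'/x+B'/y=0$, which is case (iii), or $k$ constant, which is case (iv).
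In Section~\ref{sec:C}, we apply this dichotomy to the leading terms of $A,B$ at infinity to show that $C_1,C_2$ always vanish.
Section~\ref{sec:proofs} assembles the two theorems.

\section{Rigidity for constant and linear conformal factors}\label{sec:affine}

\begin{proposition}\label{prop:affine}
A soliton \eqref{eq:metric} with $q$ constant is as in Theorem~\ref{thm:main}(ii).
A soliton with $q=c_1x+c_2y$ is as in Theorem~\ref{thm:main}(i).
\end{proposition}

\begin{proof}
In both cases \eqref{eq:uv} gives $u_x=v_y=0$ and $u_y=-v_x=\omega$ for a constant $\omega$.
If $q$ is constant, then $\Gamma=0$ and $\rho_1$ is the Gauss curvature of $q^{-2}h_1$.
For fixed $y$, the first equation of \eqref{eq:diag} says that this surface is a soliton with field $uA\,\px$ and constant $\lambda$.
The same applies to the second factor.

Now let $q=c_1x+c_2y$, where by symmetry $c_2\neq0$.
The definitions of $\rho_1,\rho_2$ give
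\[
\rho_2-\rho_1=\tfrac12qT,\qquad \py\rho_1=-c_2T,\qquad\text{where }\ T:=q(A''-B'')-2(c_1A'-c_2B').
\]
Hence \eqref{eq:diag} and its $y$-derivative yield
\begin{equation}\label{eq:Gamma-y}
qT=uA'-vB',\qquad \Gamma_y=\tfrac12\omega A'-c_2T .
\end{equation}
The definition of $\Gamma$ gives $(q\Gamma)_y=\omega c_1A+c_2vB'$.
Subtracting $q\Gamma_y$ and using \eqref{eq:Gamma-y}, we find
\[
c_2\Gamma=\omega\big(c_1A-\tfrac12qA'\big)+c_2uA' .
\]
One more $y$-derivative gives $\Gamma_y=\frac12\omega A'$, so $T=0$ by \eqref{eq:Gamma-y}.
Thus $\rho_1=\rho_2$, and $g$ is Einstein by \eqref{eq:ricci} and Schur's lemma.

It remains to solve $T=0$, where we may normalize $q$ to be $x$ or $x-y$.
For $q=x$, the equation $xA''-2A'=xB''$ makes $B''=2b_2$ constant, and then $A=a_0-b_2x^2+a_3x^3$.
For $q=x-y$, applying $\px\py$ gives $A'''+B'''=0$, so $A$ and $B$ are polynomials of degree at most three.
Setting $y=x$ in the polynomial identity $T=0$ shows that $A(x)+B(x)$ is constant.
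\end{proof}

\section{Conformally cylindrical base}\label{sec:homogeneous}

Let $q$ be homogeneous of degree one.
Since $q>0$, the origin is not in $\Omega$.
Near a point with $y\neq0$, write $q=yf(z)$ with $z=x/y$, so that $(q_{xx},q_{xy},q_{yy})=y^{-1}f''\cdot(1,-z,z^2)$.
The solutions of \eqref{eq:uv} are then
\begin{equation}\label{eq:omega}
u=y\,\omega(z)+C_1,\qquad v=-x\,\omega(z)+C_2,\qquad\text{where }\ \omega'=-2ff''
\end{equation}
and $C_1,C_2$ are constants.
Indeed, these pairs solve \eqref{eq:uv}, and any two solutions differ by a Killing field of the Euclidean plane, whose rotational part is absorbed in $\omega$.

\begin{lemma}\label{lem:analytic}
For a soliton with homogeneous $q$, the functions $A,B,q,\omega$ are real analytic.
\end{lemma}

\begin{proof}
Restrict to a line $y=y_0\neq0$, and substitute $q_y=(q-xq_x)/y_0$ and $q_{yy}=z^2q_{xx}$.
The second equation of \eqref{eq:diag} can be solved for $q_{xx}$, whose coefficient is $q(A+z^2B)>0$.
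The first can then be solved for $A''$.
Together with $\omega_x=-2qq_{xx}/y_0$, this is an analytic ODE system in $x$ for $(A,q,\omega)$.
Hence $A,f,\omega$ are analytic.
The same argument on vertical lines treats $B$ and the points with $y=0$.
\end{proof}

For the rest of this section $q$ is not linear.
After reflections, we may work on a small rectangle in $\Omega\cap\{x,y>0\}$ on which $q_{xx}\neq0$.
Because $\px(\mu q_x+\nu q_y)=(\mu-\nu z)q_{xx}$ for constants $\mu,\nu$,
\begin{equation}\label{eq:independent}
q_x\text{ and }q_y\text{ are linearly independent over }\bC .
\end{equation}

\subsection{Factorization of the system}
We use the commuting operators
\[
E:=x\px+y\py,\qquad D:=x\px-y\py,\qquad\text{for which }\ D^2-E^2=-4xy\,\px\py,
\]
and four functions of $z$, all annihilated by $E$:
\[
\eta:=\frac{Dq}{q},\qquad \sigma:=\frac{x^2q_{xx}}{q},\qquad k:=\frac{xy\,\omega}{q^2},\qquad F:=\eta+k .
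\]
Thus $2xq_x=(1+\eta)q$ and $2yq_y=(1-\eta)q$.
These functions satisfy
\begin{equation}\label{eq:riccati}
D\eta+\eta^2=1+4\sigma,\qquad Dk=-2\eta k-4\sigma,\qquad DF+F^2=1+k^2 .
\end{equation}
The first relation is $D^2q=E^2q-4xyq_{xy}$, the second is equivalent to $\omega'=-2ff''$, and the third follows by adding them.
If $\Phi_{xy}=0$, then $D^2\Phi=E^2\Phi$, so $(D^2-E^2)(D-F)\Phi=-2(DF)D\Phi-(D^2F)\Phi$.
Differentiating the third relation turns this into
\begin{equation}\label{eq:commute}
\big(D^2-E^2+2(DF)\big)(D-F)\Phi=-2k\,(Dk)\,\Phi\qquad\text{whenever }\Phi_{xy}=0 .
\end{equation}

\begin{proposition}\label{prop:factor}
Let $U:=A/x^2+B/y^2$, $J:=(D-F)U$, $\hA:=C_1A$ and $\hB:=C_2B$.
Given \eqref{eq:omega}, the equations \eqref{eq:diag} are equivalent to
\begin{align}
q^2(E+2)J&=\hA'-\hB',\label{eq:I}\\
q^2\big[(D-2\eta)J+(Dk)U\big]+4\lambda&=\hA'+\hB'-2(1+\eta)\frac{\hA}{x}-2(1-\eta)\frac{\hB}{y}.\label{eq:II}
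\end{align}
These two equations imply
\begin{equation}\label{eq:III}
q^2(Dk)(E+2)U=2(1+\eta)\Big(\frac{\hA}{x}-\hB'\Big)+2(1-\eta)\Big(\frac{\hB}{y}-\hA'\Big).
\end{equation}
\end{proposition}

\begin{proof}
Put $a=A'/x$, $b=B'/y$ and $\bar U=A/x^2-B/y^2$. Then
\[
a+b=(E+2)U,\qquad a-b=DU+2\bar U,\qquad D\bar U=EU,
\]
while $A''=a+Da$ and $B''=b-Db$.
Substituting these relations and \eqref{eq:omega} into the definitions gives
\begin{align*}
2q^{-2}\big(\rho_1+\tfrac12uA'-\Theta\big)&=-(D-F)a+q^{-2}\hA',\\
2q^{-2}\big(\rho_2+\tfrac12vB'-\Theta\big)&=(D-F)b+q^{-2}\hB',\\
4q^{-2}\Theta&=2(a+b)+2\eta(a-b)+4\sigma U-3(1+\eta^2)U-6\eta\bar U,\\
4q^{-2}\Gamma&=2k(\bar U+\eta U)+2q^{-2}\big[(1+\eta)\hA/x+(1-\eta)\hB/y\big].
\end{align*}
The difference of the two equations \eqref{eq:diag} is therefore \eqref{eq:I}.
In their sum, the terms in $\bar U$ and $EU$ cancel, and the right side of \eqref{eq:II} is left equal to
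\[
q^2\big[D^2U-(F+2\eta)DU+(3\eta^2+2k\eta-1-4\sigma)U\big]+4\lambda .
\]
By \eqref{eq:riccati}, the coefficient of $U$ is $2\eta F-D\eta=2\eta F-DF+Dk$, so this is the left side of \eqref{eq:II}.

Finally, apply $E$ to \eqref{eq:II}.
By \eqref{eq:I}, the term containing $J$ becomes $(D-4\eta)(\hA'-\hB')$.
Equation \eqref{eq:III} now follows from $D(\hA'-\hB')=E(\hA'+\hB')$, $E(\hA/x)=\hA'-\hA/x$ and $E(\hB/y)=\hB'-\hB/y$.
\end{proof}

\subsection{The family of steady solitons}
For fixed $q$ and $\omega$, the system is linear in $(A,B,\lambda)$.
We first solve it with zero right sides.
For use in Section~\ref{sec:C}, we allow complex solutions and impose no positivity.

\begin{proposition}\label{prop:dichotomy}
Let $(A,B,\lambda)$ be a complex solution of \eqref{eq:I}--\eqref{eq:II} with $C_1=C_2=0$.
Then either $(A,B)=(a_0-cx^2,\,b_0+cy^2)$, or $k$ is a non-zero constant, $\lambda=0$, and $(q,A,B)$ has the form \eqref{eq:family} with $k=1-\alpha-\beta$ and $n^2=1+k^2$.
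\end{proposition}

\begin{proof}
Equation \eqref{eq:III} reads $(Dk)(A'/x+B'/y)=0$.
If the analytic function $k$ is not constant, then $A'/x=-B'/y$ is constant, which is the first alternative.

Suppose that $k$ is constant.
Then $DF=D\eta$, and $\eta k=-2\sigma\neq0$ by \eqref{eq:riccati}.
We compute $D^2J$ in two ways.
Equation \eqref{eq:I} gives $E^2J=4J$, so \eqref{eq:commute} with $\Phi=U$ yields
\[
D^2J=(4-2D\eta)J .
\]
Equation \eqref{eq:II} gives $DJ=2\eta J-4\lambda q^{-2}$.
When we differentiate it, the terms in $\lambda$ cancel, leaving
\[
D^2J=(2D\eta+4\eta^2)J .
\]
By \eqref{eq:riccati}, the difference of the two expressions is $16\sigma J$.
Hence $J=0$, and then $\lambda=0$.

Next, $D^2q=(1+4\sigma)q=q-2kDq$ is an ODE with constant coefficients.
Write its characteristic roots $-k\pm\sqrt{1+k^2}$ as $2\alpha-1$ and $2\beta-1$.
Their product is $-1$, and neither is $\pm1$ because $k\neq0$.
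So $q$ is as in \eqref{eq:family}, with $k=1-\alpha-\beta$ and $n^2=1+k^2$.
The function
\[
\chi:=q\,z^{k/2}(xy)^{-1/2}=e_1z^{n/2}+e_2z^{-n/2}
\]
satisfies $D\chi=F\chi$, so $J=0$ means that $U/\chi$ is a function of $xy$.
Moreover, $E^2U=D^2U=(DF+F^2)U=n^2U$. Therefore
\begin{equation}\label{eq:U}
U=\chi\cdot\big(\gamma_1(xy)^{n/2}+\gamma_2(xy)^{-n/2}\big)=\gamma_1(e_1x^n+e_2y^n)+\gamma_2(e_2x^{-n}+e_1y^{-n}).
\end{equation}
Separating variables gives the functions $A,B$ of \eqref{eq:family}.
\end{proof}

\subsection{The conformally flat solitons}

\begin{proposition}\label{prop:ode}
If $C_1=C_2=0$ and $(A,B)=(a_0-cx^2,\,b_0+cy^2)$ solves \eqref{eq:diag}, then $f$ solves \eqref{eq:ode}.
\end{proposition}

\begin{proof}
The function $U$ does not involve $c$, so by Proposition~\ref{prop:factor} we may evaluate \eqref{eq:diag} at $c=0$.
Then $\rho_1=\rho_2=Nff''-3G$ and $\Gamma=\omega H/f$.
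With $K:=Nff''-3G-\lambda$, the soliton equations become
\[
\omega H=fK,\qquad \omega'=-2ff'' .
\]
Eliminating $\omega$ gives $H(fK)'-H'fK+2ff''H^2=0$, whether or not $H$ vanishes.
Since $G'=2Hf''$ and $f'H-fH'=G-Nff''$, this is
\[
K(G-Nff'')+fH\big(Nff'''+(Nf'+2b_0zf-4H)f''\big)=0 .
\]
Expanding and using $NG=H^2+a_0b_0f^2$ gives \eqref{eq:ode}.
\end{proof}

\subsection{Vanishing of the integration constants}\label{sec:C}
We use the classical theorem on singular points of the first kind \cite[Chapter 4]{CL}.
If $M_0,M_1$ are constant matrices and
\begin{equation}\label{eq:fuchs}
\tau\,w'(\tau)=(M_0+\tau^{-1}M_1)\,w(\tau),\qquad\tau>0,
\end{equation}
then for large $\tau$ each component of $w$ is a finite sum of terms $\tau^\mu(\log\tau)^\ell\varphi(1/\tau)$, with $\mu\in\bC$, $\ell\geq0$ an integer, and $\varphi$ holomorphic near $0$.
Such a sum can be differentiated termwise, and it vanishes identically only if the total coefficient of every $\tau^d(\log\tau)^\ell$ does.

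\begin{proposition}\label{prop:C}
For a soliton whose conformal factor is homogeneous and not linear, $C_1=C_2=0$.
\end{proposition}

\begin{proof}
Solve \eqref{eq:diag} for $x^2A''$ and $y^2B''$.
The results are linear in $w=(A,B,xA',yB',\lambda)$, and each coefficient is a sum of homogeneous functions of degrees $0$ and $-1$.
So $w$ satisfies a system \eqref{eq:fuchs} along a ray $\tau\mapsto(\tau x_0,\tau y_0)$.
It follows that $A,B$ extend analytically to $(0,\infty)$, and that \eqref{eq:I}--\eqref{eq:III} continue to hold on the sector spanned by our rectangle.
For large arguments,
\[
A=\sum_dA_d,\qquad B=\sum_dB_d,
\]
where $x^{-d}A_d$ and $y^{-d}B_d$ are polynomials in $\log x$ and $\log y$ respectively, and only finitely many exponents $d$ lie in any right half-plane.

The left sides of \eqref{eq:I}--\eqref{eq:III} preserve the degree $d$, with $\lambda$ counted in degree $0$, while the right sides lower it by one.
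Thus, for each $d$, these equations hold with $(A_{d-1},B_{d-1})$ on the left and $(\hA_d,\hB_d)=(C_1A_d,C_2B_d)$ on the right.
In terms of $\Sigma:=A_{d-1}'/x+B_{d-1}'/y$, equations \eqref{eq:I} and \eqref{eq:III} become
\begin{align}
q^2(D-F)\Sigma&=\hA_d'-\hB_d',\label{eq:next1}\\
q^2(Dk)\Sigma&=2(1+\eta)\big(\hA_d/x-\hB_d'\big)+2(1-\eta)\big(\hB_d/y-\hA_d'\big).\label{eq:next2}
\end{align}

Suppose that $(C_1,C_2)\neq(0,0)$.
Since neither $A$ nor $B$ is identically zero, we may choose $d$ of maximal real part with $(\hA_d,\hB_d)\neq(0,0)$.
Then $\hA_{d+1}=\hB_{d+1}=0$, so $(A_d,B_d)$ solves the system with zero right sides.
Proposition~\ref{prop:dichotomy} leaves the three cases below.
In the last one, we have used the freedom to exchange $(\alpha,e_1)$ with $(\beta,e_2)$, which changes the sign of $n$.

\smallskip\noindent\textbf{Case 1: $d=0$ and $A_0,B_0$ are constants.}
Equation \eqref{eq:next1} gives $(D-F)\Sigma=0$.
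Hence $k(Dk)\Sigma=0$ by \eqref{eq:commute}, and $(Dk)\Sigma=0$ by analyticity.
Now \eqref{eq:next2} says that $\hA_0q_x+\hB_0q_y=0$, contradicting \eqref{eq:independent}.

\smallskip\noindent\textbf{Case 2: $d=2$ and $(A_2,B_2)=c\,(x^2,-y^2)$ with $c\neq0$.}
The right side of \eqref{eq:next1} is the non-zero linear function $2c(C_1x+C_2y)$, so $\Sigma\neq0$.
Here $A_1'$ and $B_1'$ are polynomials in $\log x$ and $\log y$.
Let $\ell$ be the larger of their degrees, and let $(\mu,\nu)\neq(0,0)$ be their coefficients of order $\ell$.
Write $\log x=\log y+\log z$, and compare the coefficients of $(\log y)^\ell$ in \eqref{eq:next1} along each ray.
This shows that
\[
q^2(D-F)\Big(\frac\mu x+\frac\nu y\Big)=-\mu S^x+\nu S^y,\qquad\text{where }\ S^x:=2qq_x+y\omega,\quad S^y:=2qq_y-x\omega,
\]
is a linear function, equal to zero if $\ell>0$.
By \eqref{eq:uv}, $\px S^x=2q_x^2$ and $\py S^x+\px S^y=4q_xq_y$.
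As in \cite[Section 2.1]{FT}, these give $\px^2S^x=4q_xq_{xx}$ and $\px^2S^y=4q_yq_{xx}$.
Therefore $-\mu q_x+\nu q_y=0$, contradicting \eqref{eq:independent}.

\smallskip\noindent\textbf{Case 3: $k$ is constant, $d=2+n\neq0$ and $(A_d,B_d)=\gamma\,(e_1x^d,e_2y^d)$ with $\gamma\neq0$.}
Equation \eqref{eq:next2} becomes
\[
z\cdot C_1e_1z^{n}\big[1-d+(1+d)\eta\big]+C_2e_2\big[1-d-(1+d)\eta\big]=0,\qquad
\eta=\frac{(2\alpha-1)e_1z^n+(2\beta-1)e_2}{e_1z^n+e_2}.
\]
The function $\eta$ is rational in $z^n$, but $z$ is not, because $|n|>1$.
So the two summands vanish separately.
Since $(C_1e_1,C_2e_2)\neq(0,0)$, one of the brackets vanishes identically, which forces $\eta$ to be constant.
Hence $e_1e_2=0$ and $F$ is constant, so $\px\py(D-F)\Sigma=0$.
However, \eqref{eq:next1} shows that $(D-F)\Sigma$ is a non-zero multiple of $x^ky^{2\alpha-2}$ if $e_2=0$, and of $x^{-2\beta}y^{-k}$ if $e_1=0$.
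None of these exponents is zero, which is a contradiction.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:second}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $q$ is constant or linear, Proposition~\ref{prop:affine} gives (ii) or (i).
Otherwise, choose a rectangle as in Section~\ref{sec:homogeneous}.
There $C_1=C_2=0$ by Proposition~\ref{prop:C}, so Propositions~\ref{prop:dichotomy} and~\ref{prop:ode} give (iii) or (iv) on the rectangle.

Lemma~\ref{lem:analytic} extends the conclusion to $\Omega$.
In case (iii), the formulas for $A,B$ persist, and so does \eqref{eq:ode}, which after multiplication by a power of $y$ is polynomial in $x,y,q,q_x,q_{xx},q_{xxx}$.
In case (iv), the formulas \eqref{eq:family} hold on a component of $\Omega\cap\{x,y>0\}$.
Since $\alpha,\beta\notin\{0,1\}$, the expression for $q$ has no finite positive limit at a non-zero point of either axis.
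This component is therefore open and closed in $\Omega$, so it equals $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Given \eqref{eq:family}, set $k=1-\alpha-\beta\neq0$, $\omega=kq^2/(xy)$ and $C_1=C_2=0$.
The equation $D^2q=q-2kDq$ is the second relation of \eqref{eq:riccati}, so \eqref{eq:omega} holds.
Formula \eqref{eq:U} gives $J=0$, so \eqref{eq:I} and \eqref{eq:II} hold with $\lambda=0$.
By Lemma~\ref{lem:reduction}, $g$ is a steady soliton with field $kq^2(x^{-1}A\,\px-y^{-1}B\,\py)$, which is the gradient of $\phi=k\log(x/y)$.
Using $e^{\phi}q^2=xy\chi^2$, we compute
\[
\Delta_g\phi-|\nabla\phi|_g^2=kq^2\chi^2\Big(x\px\frac{A}{x^2\chi^2}-y\py\frac{B}{y^2\chi^2}\Big)=kq^2J=0 .
\]
The scalar curvature is therefore $-\Delta_g\phi=-|\nabla\phi|_g^2<0$.

Now assume $e_1e_2\neq0$ and $A''+B''\not\equiv0$, and work on the dense open set where $q_{xy}$ and $A''+B''$ are non-zero.
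By \eqref{eq:ricci}, $g$ is not Einstein.
The product $h=h_1+h_2$ has scalar curvature $R_h=-(A''+B'')$, and it is K\"ahler for both orientations, with forms $dx\wedge ds\pm dy\wedge dt$.
On a K\"ahler surface, $W^+$ has eigenvalues $(R_h/6,-R_h/12,-R_h/12)$, the first belonging to the K\"ahler form \cite{Derdzinski}.
So $g$ is not conformally flat, which excludes (iii), and it satisfies the Weyl curvature conditions of \cite{FT}.

It also follows that the conformal class determines the lines spanned by the two K\"ahler forms, and hence the splitting into two surface factors.
Two conformal product metrics with the same splitting differ by a constant factor, since their ratio is constant along each factor.
Thus $g$ determines $q$ up to scale.
In case (ii), and in \eqref{eq:family} with $e_1e_2=0$, the function $\log q$ is a sum of functions on the two factors.
For $e_1e_2\neq0$ it is not, because $-4xy\,\px\py\log q=D\eta\neq0$.
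\end{proof}

The example \eqref{eq:example} is the case $(\alpha,\beta)=(2,\frac13)$, $e_1=e_2=\gamma_1=1$, $c=\gamma_2=0$.
As a numerical check independent of Section~\ref{sec:homogeneous}, at $(x,y)=(1,1)$ it has
\[
q=2,\quad q_x=\tfrac73,\quad q_y=-\tfrac13,\quad q_{xx}=q_{yy}=\tfrac{16}9,\quad v=-u=\tfrac{16}3,\quad \rho_1=\tfrac83,\quad\rho_2=-\tfrac{152}9,
\]
and all three members of \eqref{eq:diag} equal $-\frac{64}9$.

\begin{thebibliography}{99}

\bibitem{Anabalon} A.~Anabal\'on, \emph{Exact black holes and universality in the backreaction of non-linear sigma models with a potential in (A)dS$_4$}, J. High Energy Phys. (2012), no.~6, 127; arXiv:1204.2720.

\bibitem{AC} V.~Apostolov and C.~Cifarelli, \emph{Hamiltonian $2$-forms and new explicit Calabi--Yau metrics and gradient steady K\"ahler--Ricci solitons on $\bC^n$}, arXiv:2305.15626.

\bibitem{Besse} A.~L.~Besse, \emph{Einstein manifolds}, Springer, 1987.

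\bibitem{Bryant} R.~L.~Bryant, \emph{Ricci flow solitons in dimension three with $SO(3)$-symmetries}, preprint, 2005.

\bibitem{Chen} B.-L.~Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. \textbf{82} (2009), 363--382.

\bibitem{CL} E.~A.~Coddington and N.~Levinson, \emph{Theory of ordinary differential equations}, McGraw-Hill, 1955.

\bibitem{Derdzinski} A.~Derdzi\'nski, \emph{Self-dual K\"ahler manifolds and Einstein manifolds of dimension four}, Compositio Math. \textbf{49} (1983), 405--433.

\bibitem{FT} B.~Firester and R.~Tsiamis, \emph{Cohomogeneity two Ricci solitons with sub-Euclidean volume}, J. Geom. Anal. \textbf{35} (2025), article 405; arXiv:2408.13982.

\bibitem{Maschler} G.~Maschler, \emph{Conformally-K\"ahler Ricci solitons and base metrics for warped product Ricci solitons}, arXiv:1504.08351.

\bibitem{Tran} H.~Tran, \emph{Toric conformally K\"ahler shrinkers in dimension four}, arXiv:2612.49770.

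\bibitem{SZhang} S.~Zhang, \emph{A rigidity result for axisymmetric toric Ricci solitons}, arXiv:2411.00861.

\bibitem{ZHZhang} Z.-H.~Zhang, \emph{On the completeness of gradient Ricci solitons}, Proc. Amer. Math. Soc. \textbf{137} (2009), 2755--2759.

\end{thebibliography}

\end{document}
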